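# Short vectors, the discriminant, and the vanishing of Euler characteristics of general linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horozov proved that the homological Euler characteristic of a finite index subgroup of $GL_m(\mathcal O_K)$ or $SL_m(\mathcal O_K)$ vanishes, for all coefficients, outside an explicit range of $m$. The known proof rests on Harder's Gauss–Bonnet theorem for noncompact arithmetic quotients. We give a short topological proof that uses no curvature, volumes or compactification. Harder's theorem is replaced by the fact that the discriminant of a plane lattice is never zero.

## 1. Introduction

Let $K$ be a number field with ring of integers $\mathcal O=\mathcal O_K$. As in [Ho1, §8], representations are finite-dimensional over a field of characteristic zero. Put
$$\chi_h(\Gamma,V)=\sum_i(-1)^i\dim H^i(\Gamma,V).$$

**Theorem** (Horozov [Ho1, Theorems 0.1 and 0.2]). *Let $\Gamma$ have finite index in $GL_m(\mathcal O)$ with $m\ge1$, or in $SL_m(\mathcal O)$ with $m\ge2$. Let $V$ be any representation of $\Gamma$. Then $\chi_h(\Gamma,V)=0$ in the following cases.*

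| $K$ | $GL_m$ | $SL_m$ |
|---|---|---|
| $\mathbb Q$ | $m>10$ | $m>10$ |
| $\mathbb Q(\sqrt{-1})$ | $m>4$ | $m>4$ |
| $\mathbb Q(\sqrt{-3})$ | $m>6$ | $m>6$ |
| other imaginary quadratic | $m>2$ | $m>2$ |
| totally real, not $\mathbb Q$ | all $m$ | $m>2$ |
| all other fields | all $m$ | all $m\ge 2$ |

### Previous proofs

Horozov extends a formula of Brown [Br] to write $\chi_h(\Gamma,V)$ as a sum over torsion elements, weighted by the rational Euler characteristics of their centralizers. Counting eigenvalues then reduces the theorem to the statement
$$\chi(SL_n(\mathcal O))=0\quad\text{if } n\ge3,\text{ or if } n=2\text{ and } K\text{ has a complex place.}\tag{$*$}$$
This is the difficult step, and it is quoted from Harder [Ha]. The recent accounts over $\mathbb Q$, in [Ho2, §1.1] and [BD], follow the same route.

Harder uses reduction theory and estimates in the cusps to prove the Gauss–Bonnet formula for noncompact arithmetic quotients. Leuzinger [Le] streamlined this, using a polyhedral exhaustion and the Allendoerfer–Weil formula. The theory of Cheeger and Gromov [CG] gives another approach. Each way, one expresses the Euler characteristic as a curvature integral over a noncompact space and then checks that the integrand vanishes (see [GM]). The finiteness hypotheses in Brown's formula are usually taken from Borel–Serre [BS].

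### What is new

The new contribution is the direct proof of $(*)$ in §3. On a Grassmannian bundle over a compact core of the locally symmetric space, we write down two sections with no common zero. A single cup product then gives $(*)$. To my knowledge this argument has not appeared before. It needs no estimates at infinity, no parabolic subgroups or Siegel sets, and not even finiteness of covolume.

The compact core is built in §2, and it also supplies all the finiteness we need. The reduction to $(*)$ in §4 follows the ideas of Brown and Horozov and is proved in full. No result from the papers cited above is assumed. We recover only the vanishing part of Harder's formula, which is all the theorem requires.

### Tools

We use basic algebraic topology and group cohomology, Hadamard's inequality, Dirichlet's unit theorem, and Minkowski's lemma that principal congruence subgroups of level 3 are torsion-free. We also use four standard facts.

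1. **Mahler's criterion** [Ca, Ch. V]. Consider a sequence of lattices in a Euclidean space, with fixed covolume and with the lengths of nonzero vectors bounded away from $0$. Then a subsequence has bases converging to a basis of the space.

2. **Triangulation** [Il]. A compact smooth manifold with boundary, with a smooth action of a finite group, has an invariant triangulation.

3. **Poincaré–Hopf** [Mi, §6]. Let $M$ be a compact connected oriented $d$-manifold. A vector field pointing outward along $\partial M$ has total index $\chi(M)$. Equivalently, it pulls the Thom class of $TM$ back to $\chi(M)$ times the class in $H^d(M,\partial M)$ dual to a point.

4. **The discriminant** [Se, Ch. VII]. The function $\Delta=g_2^3-27g_3^2$ on lattices $\Lambda\subset\mathbb C$ is continuous and nowhere zero, and $\Delta(\lambda\Lambda)=\lambda^{-12}\Delta(\Lambda)$ for $\lambda\in\mathbb C^\times$.

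## 2. Short vectors

Let $w$ run over the infinite places of $K$, let $s(K)$ be their number, and put $K_\infty=\prod_wK_w$. Fix $n\geq 1$. Let $X$ be the manifold of tuples $q=(q_w)$, where $q_w(x)=\langle x,x\rangle_w$ is a positive definite quadratic or Hermitian form of determinant $1$ on $K_w^n$. Write $q(v)=\sum_wq_w(v)$. The group
$$G_n=\{g\in GL_n(\mathcal O):\det g\text{ is a root of unity}\}$$
contains $SL_n(\mathcal O)$ with finite index. It acts properly on $X$, because $\mathcal O^n$ is a lattice in $K_\infty^n$.

A tangent vector at $q$ is a tuple $(A_w)$ of traceless $q_w$-self-adjoint operators. It is the velocity of the curve of forms $\langle e^{tA_w}x,x\rangle_w$. We use the invariant metric $\sum_w\operatorname{tr}(A_wA'_w)$, and write $A^\circ$ for the traceless part of an operator $A$.

Call $v\in\mathcal O^n$ *short* if $0<q(v)<1$. Let $W_q\subset K^n$ be the $K$-span of the short vectors. Choose a smooth function $\varphi$ on $(0,\infty)$ with $\varphi=0$ on $[1,\infty)$, with $\varphi'<0$ on $(0,1)$, and with $\varphi(t)\to\infty$ as $t\to0$. Put
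$$f(q)=\sum_{0\ne v\in\mathcal O^n}\varphi(q(v)),\qquad Y=Y_n(K)=\{q\in X:f(q)\le1\}.$$
(Gelander [Ge] uses a function of this shape, built from displacements of group elements. Retraction by means of short vectors is familiar from Ash [As].)

The sum is locally finite, so $f$ is smooth and $G_n$-invariant. Differentiating gives
$$\operatorname{grad}f=-(B_w^\circ)_w,\qquad\text{where}\quad B_w(x)=\sum_{v\text{ short}}|\varphi'(q(v))|\,\langle x,v\rangle_w\,v .$$

**Lemma 1.** *Each $B_w$ is positive semidefinite and singular, with image $W_q\otimes_KK_w$. If $f(q)>0$, then $B_w^\circ\neq0$ for every $w$.*

*Proof.* Semidefiniteness and the description of the image are clear from the formula.

Suppose that $v_1,\dots,v_n$ are short and independent. Their determinant $D$ is a nonzero algebraic integer, so $|D|_w\ge1$ for some $w$. But Hadamard's inequality gives $|D|_w^2\le\prod_iq_w(v_i)<1$. Hence $W_q\ne K^n$, and every $B_w$ is singular.

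If $f(q)>0$, then $W_q\ne0$. So $B_w$ is nonzero and singular, hence not scalar. ∎

**Lemma 2.** *$Y$ is a manifold with boundary $\{f=1\}$, along which $\operatorname{grad}f$ points outward. The quotient $SL_n(\mathcal O)\backslash Y$ is compact. For every $\gamma\in G_n$ of finite order, including $\gamma=1$, the fixed set $Y^\gamma$ is contractible.*

*Proof.* By Lemma 1, $f$ has no positive critical value. This gives the first claim.

We show that every set $\{f\le t\}$ is compact modulo $SL_n(\mathcal O)$. Take a sequence in it, written as $v\mapsto|g_jv|^2$ with $g_j\in SL_n(K_\infty)$. Since $\varphi\to\infty$ at $0$, Mahler's criterion applies to the lattices $g_j\mathcal O^n$. So, along a subsequence, there are $\mathbb Z$-linear automorphisms $b_j$ of $\mathcal O^n$ such that $g_jb_j$ converges to an invertible map.

For $a\in\mathcal O$, the integer matrices $b_j^{-1}ab_j=(g_jb_j)^{-1}a(g_jb_j)$ converge, so they are eventually constant. Apply this to a $\mathbb Z$-basis of $\mathcal O$ and discard finitely many terms. Then $h_j=b_jb_1^{-1}$ is $\mathcal O$-linear. Likewise $\det h_j=\det(g_jh_j)\in\mathcal O$ converges in $K_\infty$, so it is constant for $j\ge l$, say. Thus $h_jh_l^{-1}\in SL_n(\mathcal O)$ for $j\geq l$, and $g_jh_jh_l^{-1}$ converges, as required.

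Now move each $q$ with $f(q)>1$ along $-\operatorname{grad}f/|\operatorname{grad}f|^2$ for time $f(q)-1$. The flow exists by the compactness just proved. It is a $G_n$-equivariant deformation retraction of $X$ onto $Y$, so $Y^\gamma\simeq X^\gamma$.

Finally, the $\gamma$-invariant tuples of positive definite forms, of arbitrary determinants, form a convex set. This set is nonempty by averaging, and it retracts onto $X^\gamma$ by rescaling. So $X^\gamma$ is contractible. ∎

In particular, if $H\subset SL_n(\mathcal O)$ is torsion-free of finite index, then $H\backslash Y$ is a compact $K(H,1)$. The next proposition is therefore the statement $(*)$.

## 3. Two sections with no common zero

**Proposition 3.** *Suppose that $n\ge3$, or that $n=2$ and $K$ has a complex place. Let $H\subset SL_n(\mathcal O)$ be torsion-free of finite index, and put $M=H\backslash Y$. Then $\chi(M)=0$.*

*Proof.* Fix an infinite place $u$, complex if $n=2$. Define a manifold $P$ of proper subspaces $S\subset K_u^n$ as follows.

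- If $u$ is complex, $P=\mathbb{CP}^{n-1}$ is the space of complex lines.
- If $u$ is real, $P$ is the space of oriented $2$-planes. Sending an oriented orthonormal basis $(a,b)$ to $[a+ib]$ identifies it with the quadric $\sum z_j^2=0$ in $\mathbb{CP}^{n-1}$.

In both cases $P$ has complex dimension $k\ge1$. Consider the bundle
$$\pi:F=H\backslash(Y\times P)\longrightarrow M$$
with fibre $P$. Both $M$ and $F$ are compact. They are oriented, since $H$ lies in the connected group $SL_n(K_\infty)$.

Let $\mathcal L$ be the complex line bundle on $F$ whose fibre at $(q,S)$ is $S$. In the real case, multiplication by $i$ is the positive quarter turn for $q_u$. The class $c=c_1(\mathcal L)$ restricts on $P$ to the hyperplane class, up to sign. Hence
$$\langle c^k,[P]\rangle\in\{\pm1,\pm2\}.$$

**The first section.** Let $\operatorname{pr}_S$ be the $q_u$-orthogonal projection onto $S$. Regard $\operatorname{pr}_S^\circ$ as a tangent vector at $q$ whose components at places other than $u$ are zero. Define a section of $\pi^*TM$ by
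$$\sigma(q,S)=\operatorname{grad}f(q)+(1-f(q))\operatorname{pr}_S^\circ .$$
On $\partial F$ it equals $\operatorname{grad}f$. So its zero set $Z$ misses $\partial F$.

Suppose that $\sigma(q,S)=0$. Then $f(q)<1$, and
$$B_u=a\cdot\mathrm{Id}+(1-f(q))\operatorname{pr}_S$$
for some real $a$. Since $S$ is a proper subspace, the smallest eigenvalue of the right side is $a$. By Lemma 1, that of the left side is $0$. So $a=0$, and comparing images gives
$$S=W_q\otimes_KK_u.\tag{1}$$
In words, *at a zero of $\sigma$ the subspace $S$ is spanned by the short vectors.*

In particular $f(q)>0$. If there were a place $w\ne u$, the $w$-component $-B_w^\circ$ of $\sigma$ would be nonzero by Lemma 1. So $Z$ is empty unless $K$ is $\mathbb Q$ or imaginary quadratic. For those fields $\mathcal O^n$ is a lattice in $K_u^n$, and (1) shows that
$$\Lambda=S\cap\mathcal O^n$$
is a lattice in the complex line $S$.

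Short vectors stay short under small changes of $q$, and the dimension of $S$ is fixed. So (1) also shows that $S$ and $\Lambda$ are locally constant on the preimage of $Z$ in $Y\times P$.

**The second section.** At a zero $(q,S)$ of $\sigma$, choose $0\ne x\in S$ and put
$$\delta(q,S)=\frac{x^{\otimes12}}{\Delta(\{z\in\mathbb C:zx\in\Lambda\})}\in S^{\otimes12}.$$
Since $\Delta$ has weight $12$, this does not depend on $x$. It is continuous, $H$-equivariant and nonzero, so it defines a nowhere zero section of $\mathcal L^{\otimes12}$ over the closed set $Z$. By Tietze's theorem and a partition of unity, extend it to a continuous section $\delta$ over $F$. (If $Z$ is empty, take any section.) The zero set $Z'$ of $\delta$ is disjoint from $Z$.

**The cup product.** Let $d=\dim M$. Pulling back Thom classes by $\sigma$ and $\delta$ gives classes
$$\alpha\in H^d(F,F\setminus Z),\qquad\beta\in H^2(F,F\setminus Z').$$
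The open sets $F\setminus Z$ and $F\setminus Z'$ cover $F$, so $\alpha\smile\beta\in H^{d+2}(F,F)=0$.

The image of $\beta$ in $H^2(F)$ is $c_1(\mathcal L^{\otimes12})=12c$. The image $\bar\alpha$ of $\alpha$ in $H^d(F,\partial F)$ depends only on $\sigma|_{\partial F}$, which is the outward field $\operatorname{grad}f$. By Poincaré–Hopf, $\bar\alpha$ is therefore $\chi(M)$ times the class dual to a fibre $P$. We have $\bar\alpha\smile12c=0$, and since $k\ge1$ we may multiply by $c^{k-1}$:
$$0=\langle\bar\alpha\smile12c^k,[F,\partial F]\rangle=12\,\chi(M)\,\langle c^k,[P]\rangle.$$
Hence $\chi(M)=0$. ∎

## 4. Proof of the theorem

First let $\Gamma$ have finite index in $G_m$. This covers the $SL_m$ column of the table. It also covers the $GL_m$ column when $s(K)=1$, because then $G_m=GL_m(\mathcal O)$. Put $Y=Y_m(K)$, and let $C(\gamma)$ denote the centralizer of $\gamma$ in $\Gamma$.

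**Step 1: counting simplices.** Take a torsion-free normal subgroup $\Gamma_0\subset\Gamma$ of finite index. Triangulate $\Gamma_0\backslash Y$ invariantly under $\Gamma/\Gamma_0$, lift the triangulation to $Y$, and subdivide barycentrically. There are finitely many $\Gamma$-orbits of simplices $\tau$. Each stabilizer $\Gamma_\tau$ is finite and fixes $\tau$ pointwise.

Since $Y$ is contractible and the characteristic is zero, the chain complex of $Y$ is a projective resolution of the trivial module. So $H^*(\Gamma,V)$ is the cohomology of a finite-dimensional complex $\bigoplus_{\tau\in\Gamma\backslash Y}V^{\Gamma_\tau}$, and
$$\begin{aligned}\chi_h(\Gamma,V)&=\sum_{\tau\in\Gamma\backslash Y}\frac{(-1)^{\dim\tau}}{|\Gamma_\tau|}\sum_{\gamma\in\Gamma_\tau}\operatorname{tr}(\gamma|V)\\&=\sum_{[\gamma]}\operatorname{tr}(\gamma|V)\sum_{\tau\in C(\gamma)\backslash Y^\gamma}\frac{(-1)^{\dim\tau}}{|C(\gamma)_\tau|}.\end{aligned}\tag{2}$$
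Here $[\gamma]$ runs over the conjugacy classes of elements of finite order. The two lines agree because both sum over the finitely many $\Gamma$-orbits of pairs $(\tau,\gamma)$ with $\gamma\tau=\tau$, each weighted by the inverse order of its stabilizer.

If $H\subset C(\gamma)$ is torsion-free of finite index, the last inner sum equals
$$\chi(C(\gamma)):=\chi(H\backslash Y^\gamma)\big/[C(\gamma):H].$$
By Lemma 2, $H\backslash Y^\gamma$ is a finite $K(H,1)$. Thus (2) is the formula of Brown and Horozov.

**Step 2: centralizers.** Factor the characteristic polynomial of $\gamma$ as $\prod_ip_i^{n_i}$, with the $p_i$ distinct and irreducible over $K$. Put $L_i=K[t]/(p_i)$, so that $m=\sum_in_i[L_i:K]$. Since $\gamma$ is semisimple, its commutant in $M_m(K)$ is $\prod_iM_{n_i}(L_i)$.

Any two orders $R,R'$ in this algebra have commensurable unit groups. Indeed, if $NR\subset R'$ for an integer $N\geq1$, then the units of $R$ congruent to $1$ modulo $N$ are units of $R'$, and symmetrically. So the centralizer of $\gamma$ in $GL_m(\mathcal O)$ is commensurable with $\prod_iGL_{n_i}(\mathcal O_{L_i})$. It is therefore commensurable with $U\times\prod_iSL_{n_i}(\mathcal O_{L_i})$, where $U$ is a torsion-free subgroup of finite index in the group of scalars $\prod_i\mathcal O_{L_i}^\times$.

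The $K$-determinant is trivial on the $SL$ factors. It maps $U$ onto a finite index subgroup of $\mathcal O^\times$, as one sees on the scalars from $\mathcal O^\times$. By Dirichlet's theorem, $C(\gamma)$ thus has a finite index subgroup
$$H\cong\mathbb Z^r\times\prod_iH_i,\qquad r=\sum_i\big(s(L_i)-1\big)-\big(s(K)-1\big),$$
with each $H_i$ torsion-free of finite index in $SL_{n_i}(\mathcal O_{L_i})$. Consequently
$$H\backslash Y^\gamma\simeq(S^1)^r\times\prod_iH_i\backslash Y_{n_i}(L_i).$$
By Proposition 3, $\gamma$ contributes nothing to (2) unless
$$r=0,\quad\text{and for each } i\text{ either } n_i=1,\text{ or } n_i=2\text{ and } L_i\text{ is totally real.}\tag{3}$$

**Step 3: counting eigenvalues.** Suppose that some $\gamma$ satisfies (3).

- Let $K=\mathbb Q$. Every $L_i$ has one infinite place. So each $p_i$ is either $t\pm1$, with $n_i\le2$, or one of $t^2+1$ and $t^2\pm t+1$, with $n_i=1$. Hence $m\le10$.

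- Let $K$ be imaginary quadratic. Every $L_i$ equals $K$, and every $n_i$ is $1$. So the eigenvalues of $\gamma$ are $m$ distinct roots of unity in $K$. Hence $m\le4$ for $\mathbb Q(\sqrt{-1})$, $m\le6$ for $\mathbb Q(\sqrt{-3})$, and $m\le2$ otherwise.

- Let $s(K)>1$ and $m\ge2$. Since $s(L_i)\ge s(K)$, there is only one factor $L$, and $s(L)=s(K)$. So $[L:K]$ equals the local degree at every infinite place. Either $L=K$, or $K$ is totally real and $L$ is a totally complex quadratic extension. In both cases (3) forces $m=2$ and $K$ totally real.

So, in the ranges of the table considered so far, every term of (2) vanishes.

**Step 4: infinite unit groups.** It remains to treat $\Gamma$ of finite index in $GL_m(\mathcal O)$ when $a=s(K)-1$ is positive. Put $\Gamma_1=\Gamma\cap G_m$. The determinant gives $\Gamma/\Gamma_1\cong\mathbb Z^a$, and $H^*(\Gamma_1,V)$ is finite-dimensional by Step 1. For every representation $W$ of $\mathbb Z^a$ we have $\chi_h(\mathbb Z^a,W)=\chi((S^1)^a)\dim W=0$. The Hochschild–Serre spectral sequence now gives
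$$\chi_h(\Gamma,V)=\sum_j(-1)^j\chi_h\big(\mathbb Z^a,H^j(\Gamma_1,V)\big)=0.$$
This completes the proof of the theorem. ∎

## 5. Complement: the formula for small $m$

Horozov's resultant formula [Ho1, Theorems 2.10–2.12] also becomes independent of Harder's theorem. The remaining argument is his, and we include it for completeness.

Let $\mathcal O$ be $\mathbb Z$, $\mathbb Z[i]$ or $\mathbb Z[\zeta_3]$. For $\mathbb Z$, a *block* is $\pm1$, $\pm I_2$, or the companion matrix of $t^2+1$ or $t^2\pm t+1$. For the other two rings, a block is a root of unity in $\mathcal O$.

**Corollary.** *For a representation $V$ of $GL_m(K)$,*
$$\chi_h(GL_m(\mathcal O),V)=\sum_A|N_{K/\mathbb Q}R(A)|\,\chi(C(A))\operatorname{tr}(A^{-1}|V).$$
*Here $A$ runs over the block diagonal $m\times m$ matrices in which no two blocks share an eigenvalue, up to the order of the blocks. The number $R(A)$ is the product of the pairwise resultants of the characteristic polynomials of the blocks.*

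*Proof.* In (2) we may use $\operatorname{tr}(\gamma^{-1}|V)$, since $C(\gamma)=C(\gamma^{-1})$. This trace depends only on the characteristic polynomial $p$ of $\gamma$. Let $\mu(p)$ be the sum of $\chi(C(\gamma))$ over the classes of finite order with polynomial $p$.

Suppose that $p=p_1p_2$ with coprime monic factors. Then $\ker p_1(\gamma)$ is a direct summand of $\mathcal O^m$, so $\gamma$ is conjugate to a matrix $\left(\begin{smallmatrix}\gamma_1&E\\0&\gamma_2\end{smallmatrix}\right)$ in which $\gamma_i$ has finite order and polynomial $p_i$. Every such matrix has finite order, and any matrix conjugating one to another is block triangular.

For fixed $\gamma_1,\gamma_2$, the classes therefore correspond to the orbits of $C(\gamma_1)\times C(\gamma_2)$ on the cokernel of the injective map $E\mapsto\gamma_1E-E\gamma_2$. The centralizers are isomorphic to the stabilizers, and the cokernel has $|N_{K/\mathbb Q}\operatorname{Res}(p_1,p_2)|$ elements. Passing to a finite index subgroup multiplies $\chi$ by the index, so
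$$\mu(p_1p_2)=|N_{K/\mathbb Q}\operatorname{Res}(p_1,p_2)|\,\mu(p_1)\,\mu(p_2).$$

By Step 3, a power of an irreducible polynomial has $\mu=0$ unless it is the polynomial of a block. In that case there is exactly one class, because $\mathbb Z[i]$ and $\mathbb Z[\zeta_3]$ are principal ideal domains. Since $C(A)$ is the product of the centralizers of the blocks, the formula follows. ∎
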